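# Two guesses suffice because 3 > e: a short proof for submodular knapsack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Nutov and Shoham, and independently Kulik, Schwartz and Shachnai, proved that running the density greedy algorithm from every pair of elements gives a $(1-1/e)$-approximation for monotone submodular maximization under a knapsack constraint. We give a half-page proof from first principles. Earlier proofs guess the two most valuable elements of the optimum. We guess two of its three *costliest* elements. The guess loses at most $1/3$ of what those three contribute, greedy loses at most $1/e$ of the rest, and $1/3<1/e$. The same split reduces the one-guess ratio $\frac{3-\ln4}{4-\ln4}$ of Feldman, Nutov and Shoham to one integral. We also prove the accelerated versions of both results.

## 1. Introduction

### The problem and the theorems

Let $V$ be a set of $n$ elements with costs $c(v)>0$, and let $f:2^V\to\mathbb R_{\ge0}$ be monotone and submodular. A set $S$ is *feasible* if $c(S)=\sum_{v\in S}c(v)$ is at most a given budget $B$. We may assume that every singleton is feasible. Let $O$ be a feasible set of maximum value. As usual, evaluating $f$ takes unit time.

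Write $S+v$ for $S\cup\{v\}$, $S-v$ for $S\setminus\{v\}$, and $f(v\mid S)$ for $f(S+v)-f(S)$. We use the fact that $f(v\mid S)$ does not increase as $S$ grows, and its standard consequences

$$f(S\cup T)-f(S)\le\sum_{v\in T}f(v\mid S),\qquad f(S\cup T)-f(S)\le f(T).$$

An element $v\notin S$ *fits* if $S+v$ is feasible. Its *density* is $f(v\mid S)/c(v)$. *Greedy from $Y$* starts with $S=Y$ and, as long as some element fits, adds a fitting element of maximum density. Ties are broken arbitrarily. The two algorithms of [FNS] are as follows.

- **2-Guess Plain Greedy** runs greedy from every feasible pair. It returns the best among the resulting sets and the feasible sets of size less than two.
- **1-Guess Greedy⁺** runs greedy from every singleton. It returns the best feasible set $S+v$, where $S$ is any set held during any run and $v\in V$ (possibly $v\in S$).

The main theorem of [FNS] is the following.

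**Theorem 1.** *2-Guess Plain Greedy has approximation ratio $1-1/e$ and runs in $O(n^4)$ time. For every $\varepsilon\in(0,1)$, a thresholded version has ratio $(1-\varepsilon)(1-1/e)$ and runs in $\tilde O(n^3/\varepsilon)$ time.*

We also prove its companion.

**Theorem 2.** *1-Guess Greedy⁺ has approximation ratio at least $\beta=\frac{3-\ln4}{4-\ln4}>0.6174$ and runs in $O(n^3)$ time. For every $\varepsilon\in(0,1)$, a thresholded version has ratio $(1-\varepsilon)\beta$ and runs in $\tilde O(n^2/\varepsilon)$ time.*

One greedy run takes $O(n^2)$ time, including the evaluation of all sets $S+v$. The bounds $O(n^4)$ and $O(n^3)$ follow. Sections 2 and 3 prove the two ratios, and Section 4 treats the thresholded versions.

### Previous results and proofs

Sviridenko [S], following Khuller, Moss and Naor [KMN], obtained $1-1/e$ with three guesses. No better constant is possible with polynomially many evaluations [NW]. We know of two proofs that two guesses suffice. Both choose the guessed pair $Y$ by value.

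- **Feldman, Nutov and Shoham [FNS]** give the shorter proof. They pass to a residual instance and look for the first optimal element $w$ that stops fitting, with separate cases according to whether $w$ exists. They bound the progress of greedy with $w$ set aside. They then prove the exchange inequality $f(Y)\ge2f(w\mid Y)$, and use the surplus on $Y$ to pay for the loss of $w$.
- **Kulik, Schwartz and Shachnai [KSS]** use a piecewise exponential bounding function, a differential comparison lemma, the log-sum inequality and three cases.

The proof of Theorem 2 in [FNS] is considerably longer. It uses the $1/2$ guarantee of [YZA], a two-phase differential inequality and an implicitly defined function. That function is differentiated by the implicit function theorem, and the proof ends with a case split and a minimization. For both theorems, [FNS] refers to earlier work for the thresholded versions.

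A third result of [FNS] concerns a different algorithm with no guesses. It has since been sharpened [KSS, BXB] and is not treated here.

### What is new

The theorems are known, and our contribution is their proofs. The new step is to **split the optimum by cost before looking at values**.

Take the three costliest elements of $O$. Leaving out *any one* of them frees enough budget for greedy to compete with the rest of $O$. We may therefore leave out whichever contributes least and guess the other two. The element that is lost is then fixed in advance by the pigeonhole principle, and the expensive and cheap parts of $O$ each meet the target ratio on their own. This removes the first blocked element and its case distinction, the exchange inequality, and the transfer of surplus from one part to the other.

For Theorem 2 we also integrate cost against value, rather than value against cost. The single inequality $\ln x\le x-1$ then replaces the implicit function, the case split and the minimization. The $1/2$ guarantee is not needed.

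Several ingredients are inherited, and we prove each where it is used. The geometric decay of the greedy gap is classical [NWF, KMN, S]. Setting aside a costly optimal element appears in [HK, YZA, FNS, KSS]. The closest decomposition we know is in [FNS, Section 4] and, for $k$-submodular functions, in [Wa]. There one first guesses the most valuable element and then sets aside the costliest remaining one. The two density bounds in Section 3 are those of [YZA, FNS], and bounding cost by an integral is familiar from greedy covering [Wo].

## 2. Two guesses

If $|O|\le2$, the algorithm finds an optimum. Otherwise, let $R$ be $O$ with its three costliest elements removed. Put these three back one at a time. One of them, say $r$, raises the value by at most a third of $f(O)-f(R)$. By submodularity,

$$f(O)-f(O-r)\le\frac{f(O)-f(R)}{3}.\tag{1}$$

Let $Y$ consist of the other two, so that $O-r=Y\cup R$. Let $G$ be the result of greedy from $Y$. We claim that

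$$f(O-r)-f(G)\le\frac{f(R)}{e}.\tag{2}$$

Since $3>e$, adding (1) and (2) gives $f(O)-f(G)\le f(O)/e$, as required.

To prove (2), put $d(S)=f(Y\cup R)-f(S)$. We may assume $d(G)>0$. Then every set $S$ held in the run has $d(S)>0$ and so misses some element of $R$.

As long as $c(S\setminus Y)\le c(R)$, at least $c(r)$ of the budget is left, so every element of $R\setminus S$ fits. Greedy therefore adds an element $s$ that is at least as dense as each of them, and

$$d(S)\le\sum_{o\in R}f(o\mid S)\le c(R)\,\frac{f(s\mid S)}{c(s)}.\tag{3}$$

Hence

$$d(S+s)=d(S)-f(s\mid S)\le\Bigl(1-\frac{c(s)}{c(R)}\Bigr)d(S)\le e^{-c(s)/c(R)}\,d(S).$$

These steps cost more than $c(R)$ in total. Thus $d(G)\le d(Y)/e\le f(R)/e$. ∎

**Remark.** With $k$ guesses, use the $k+1$ costliest elements. The same proof gives the ratio $\min\{\frac{k}{k+1},\,1-\frac1e\}$, and $k=2$ is the first value with $k+1\ge e$. For $k=1$ the bound $1/2$ is tight, by an example in [KSS].

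## 3. One guess

The cases $|O|\le1$ and $f(O)=0$ are trivial, so assume $|O|\ge2$ and scale to $f(O)=1$. Let $R$ be $O$ with its *two* costliest elements removed, and put $p=f(R)$. As in (1), one of the two, $r$, satisfies

$$\delta:=1-f(O-r)\le\frac{1-p}{2}.$$

Let $Y$ consist of the other one. Run greedy from $Y$, and again put $d(S)=f(Y\cup R)-f(S)$. Call a set $S$ held in the run *early* if $c(S\setminus Y)\le c(R)$.

Write the value of the algorithm's output as $1-z$. We may assume $z>0$. For early $S$, the set $S+r$ is feasible and is a candidate for the output. Since $O\subseteq(S+r)\cup R$,

$$z\le1-f(S+r)\le\sum_{o\in R}f(o\mid S).\tag{4}$$

In particular $R\setminus S$ is nonempty, and all its elements fit. So greedy adds an element $s$, and (3) holds with $\max\{d(S),z\}$ on the left. Rearranging,

$$\frac{c(s)}{c(R)}\le\frac{d(S)-d(S+s)}{\max\{d(S),z\}}\le\int_{d(S+s)}^{d(S)}\frac{dt}{\max\{t,z\}}.\tag{5}$$

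Throughout the run, $d(S)\le d(Y)\le p$ and $d(S)=1-\delta-f(S)\ge z-\delta$. Also $z\le1-f(Y+r)\le p$. The steps taken from early sets cost more than $c(R)$ in total, so summing (5) gives

$$1\le\int_{z-\delta}^{p}\frac{dt}{\max\{t,z\}}=\frac\delta z+\ln\frac pz\le\frac{1-p}{2z}+\Bigl(\ln2+\frac{p}{2z}-1\Bigr)=\frac1{2z}+\ln2-1.\tag{6}$$

Here we used $\ln x\le x-1$ with $x=p/(2z)$. Therefore $z\le1/(4-\ln4)$, that is, $1-z\ge\beta$. ∎

## 4. The thresholded versions

We use the decreasing thresholds of Badanidiyuru and Vondrák [BV]. Each element gets its own range of thresholds, in the spirit of lazy greedy (see [EN]). This keeps the running time independent of the costs.

Let $\eta=\varepsilon/5$ and $L=\lceil\eta^{-1}\ln(n/\eta)\rceil$, so that $(1-\eta)^L\le\eta/n$. For each $v\in V$ and $j=1,\dots,L$, create a *test* of $v$ with threshold

$$(1-\eta)^j\,f(\{v\})/c(v).$$

Sort the $nL$ tests once by non-increasing threshold, breaking ties by increasing $j$.

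*Thresholded greedy from $Y$* starts with $S=Y$ and scans this list. At a test of $v$, it adds $v$ if $v$ fits and its current density is at least the threshold. The sorting, and each scan, take $\tilde O(n/\varepsilon)$ time.

The trivial cases are as before. Scale to $f(O)=1$, take $Y,R,r$ as in Section 2 or Section 3, and put

$$p=f(R),\qquad \sigma(S)=\sum_{o\in R}f(o\mid S).$$

The following lemma replaces the second inequality of (3).

**Lemma.** *If the scan holds an early set $S$ with $\sigma(S)>\eta$, then it adds a next element $s$, and*

$$(1-\eta)\bigl(\sigma(S)-\eta\bigr)\le c(R)\,\frac{f(s\mid S)}{c(s)}.$$

*Proof.* Consider the moment just before the next successful test, and let $\tau$ be its threshold. If there is no such test, consider the end of the scan and let $\tau=0$.

Let $o\in R\setminus S$, and suppose $j$ of its tests have been completed. Since $o$ fits now, it fitted at each of those tests, so it failed them because of its density. By submodularity,

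$$f(o\mid S)\le(1-\eta)^jf(\{o\}),$$

and this also holds when $j=0$. If $j=L$, the right side is at most $\eta/n$. If $j<L$, the next test of $o$ has threshold at most $\tau$, so the right side is at most $c(o)\tau/(1-\eta)$.

Summing over $o$ gives $\sigma(S)\le\eta+c(R)\tau/(1-\eta)$. Thus $\tau>0$, so a next element is added, and its density is at least $\tau$. ∎

We now repeat the two proofs with

$$d(S)=f(Y\cup R)-f(S)-\eta.$$

Throughout the run, $d(S)\le\sigma(S)-\eta$ and $d(S)\le p$.

**Two guesses.** Replace greedy by thresholded greedy. The total time is $\tilde O(n^3/\varepsilon)$. Let $G$ be the result of the scan from $Y$.

If $d(G)>0$, the lemma applies at every early set, and the step taken there multiplies $d$ by at most $e^{-(1-\eta)c(s)/c(R)}$. So in all cases $d(G)\le e^{\eta-1}p$. Adding (1),

$$1-f(G)\le\frac{1-p}{3}+e^{\eta-1}p+\eta\le e^{\eta-1}+\eta\le\frac1e+2\eta.$$

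Since $2\eta\le\varepsilon(1-1/e)$, this completes the proof of Theorem 1. ∎

**One guess.** Run thresholded greedy from every singleton. To save time we augment only a few of the sets held, as in [YZA]. When a scan ends with $G$, for each integer $0\le i\le1/\eta$ *mark* the first set held whose value is at least $i\eta f(G)$. Over all scans, return the best among the final sets $G$ and the feasible sets $S'+v$ with $S'$ marked. The total time is $\tilde O(n^2/\varepsilon)$.

Write the output value as $1-z-2\eta$. If $z\le0$ we are done, so assume $z>0$. Every set $S$ held in the run contains a marked set $S'$ with $f(S)-f(S')\le\eta$: take the largest $i\le 1/\eta$ with $i\eta f(G)\le f(S)$. If $S$ is early, then $S'+r$ is feasible, and submodularity gives

$$f(S+r)\le f(S'+r)+\eta\le1-z-\eta.$$

By the second inequality of (4), $z\le\sigma(S)-\eta$. The lemma now gives (5) with its left side multiplied by $1-\eta$.

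As before, $z-\delta\le d(S)\le p$ throughout the run, and $z\le1-f(Y+r)\le p$. So (6) holds with $1-\eta$ on the left, and

$$z\le\frac1{4-\ln4-2\eta}\le\frac1{4-\ln4}+\eta.$$

The last step holds because both denominators exceed $2$. The output value is therefore at least $\beta-3\eta$. This is at least $(1-\varepsilon)\beta$ since $\beta>3/5$, which completes the proof of Theorem 2. ∎
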